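\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rmq}{Remark}

\title{A Short Proof of the Quasi-Reversibility Estimate\\ for the Growth-Fragmentation Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The division rate of a size-structured population can be estimated from a noisy measurement of its steady size profile. For general growth rates and fragmentation kernels, the main theorem of Doumic and Tine \cite{DT} bounds the error of the quasi-reversibility method by $C(\alpha+\eps/\alpha)$, where $\eps$ is the noise level and $\alpha$ the regularization parameter. We prove this bound by one change of unknown, which removes the derivative of the noise from the equation. No energy estimate is needed. The statement in \cite{DT} has to be corrected in the quantities on which $C$ depends and, for some choices of the regularizing term, in the range of $\alpha$. We show separately that these corrections are unavoidable.
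\end{abstract}

\noindent{\bf Keywords.} Growth-fragmentation equation; division rate; inverse problem; quasi-reversibility.

\noindent{\bf MSC Classification.} 35Q92, 35R30, 45Q05.

\section*{Introduction}

Consider a population whose individuals of size $x$ grow at speed $c\,g(x)$, with $c>0$, and split in two at rate $B(x)$. Its density obeys
\[
\partial_t n+c\,\partial_x(gn)+Bn=K(Bn),\qquad Ku(x):=2\int_x^\infty\kappa(x,y)u(y)\ud y .
\]
The kernel $\kappa(\cdot,y)$ is the size distribution of a daughter whose mother has size $y$. It is a probability distribution on $[0,y]$, symmetric about $y/2$. The long-time behavior is described by a growth exponent $\lambda_0$ and a profile $N$, which solve
\begin{equation}\label{eq:eigen}
c\,(gN)'+(B+\lambda_0)N=K(BN),\qquad (gN)(0)=0,\qquad N\ge0,\qquad \int_0^\infty N\ud x=1 .
\end{equation}
In the inverse problem, $g$ and $\kappa$ are known, and one looks for $c$ and $B$ given an approximation of $(\lambda_0,N)$. The difficulty is that \eqref{eq:eigen} involves a derivative of the data.

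For $g=1$ and division into equal halves, Perthame and Zubelli \cite{PZ} regularized the problem by adding a small derivative of the unknown $BN$. This is the quasi-reversibility method, studied numerically in \cite{DPZ}. Doumic and Tine extended it to general $g$ and $\kappa$. Their error estimate \cite[Theorem 2.2]{DT} is our subject. Its proof combines a coercivity inequality, a fixed point in $L^1(x\ud x)$, two energy estimates, and a comparison with an intermediate noise-free problem. The second energy estimate requires integrating by parts and substituting the equation back. Later, Bourgeron, Doumic and Escobedo \cite{BDE} inverted $I-K$ by the Mellin transform for self-similar kernels. Almeida Gomez and Zubelli \cite[Section 4.3]{GZ} analyzed quasi-reversibility as a Fourier multiplier when $K$ is a convolution after a change of variable. These two approaches diagonalize $K$, so they do not apply to a general kernel.

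Our proof applies to general kernels and rests on the following observation. If $\alpha(xu)'$ stands on the left of the equation and the derivative $h'$ of the noise on the right, then $u-h/(\alpha x)$ solves the same equation with a source that contains no derivative. A combination of this kind appears at the end of the energy computation in \cite[proof of Proposition 5.2]{PZ}, where it is noted to belong to $H^1$. Taking it as the unknown from the start makes the computation unnecessary. We also use Schur's test for $K$, as in \cite[Proposition 2.1]{DT}, and the logarithmic variable of \cite{BDE,GZ}, here for the differential term only. Both steps are proved below.

Section \ref{sec:direct} recalls what we need about $N$. Section \ref{sec:inverse} contains the theorem and its whole proof. Section \ref{sec:sharp}, which that proof does not use, shows that the estimate is false without our corrections to the statement.

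\subsection*{Main notations and assumptions}

We keep the hypotheses of \cite[Theorem 2.2]{DT}, and assume them throughout.
\begin{itemize}
\item[(A1)] Near infinity, $B$ and $g$ are bounded above and below by positive multiples of powers of $x$. The rate $B\ge0$ is in $L^1_{loc}(0,\infty)$ and its support is a half-line. The rate $g$ has a positive lower bound on each compact subset of $(0,\infty)$, and $x^{\alpha_0}g\in L^\infty_{loc}([0,\infty))$ for some $\alpha_0\ge0$.
\item[(A2)] We have $\sup_y\int_0^y(x/y)^2\kappa(x,y)\ud x<1/2$, and $\int_0^x\kappa(z,y)\ud z\le C(x/y)^\gamma$ for some $C>0$ and $\gamma\ge0$. Near $0$, $x^\gamma/g$ is square integrable and $B/g$ is integrable. Moreover $xB/g\to\infty$ as $x\to\infty$.
\item[(A3)] The exponents $p>2$ and $r\in[0,p]$ satisfy $\theta:=2\sqrt{C_rD_{p-r}}<1$, where
\[
C_r:=\sup_x\int_x^\infty\Big(\frac xy\Big)^r\kappa(x,y)\ud y,\qquad
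D_q:=\sup_y\int_0^y\Big(\frac xy\Big)^q\kappa(x,y)\ud x .
\]
\end{itemize}
We write $X:=L^2((0,\infty),x^p\ud x)$, with norm $\|\cdot\|$. Derivatives are taken in the sense of distributions on $(0,\infty)$. The noise is measured in the three norms
\[
|f|_1:=\int_0^\infty(1+x+g)|f|\ud x,\qquad |f|_2:=\|f\|_{L^2((1+x^p)\ud x)},\qquad |f|_3:=\|gf\| .
\]
The last two combine into one weighted norm:
\[
|f|_2^2+|f|_3^2=\|\omega f\|^2,\qquad \omega:=(1+x^{-p}+g^2)^{1/2}\ge1 .
\]

\section{Properties of the direct problem}\label{sec:direct}

The only result we quote is the one that defines $N$. By \cite[Theorem 1]{DG}, under (A1) and (A2) Problem \eqref{eq:eigen} has a unique solution $(\lambda_0,N)$, and
\[
\lambda_0>0,\qquad x^sgN\in L^\infty(\R_+)\quad(s\ge-\gamma),\qquad x^sgN\in W^{1,1}(\R_+)\quad(s\ge0).
\]
Thus $N$ is locally bounded on $(0,\infty)$, decays faster than any power, and is $O(x^\gamma/g)$ near $0$. Hence the three norms $|N|_j$ are finite. The function $H:=BN=(B/g)\,gN$ has finite moments of all nonnegative orders. Since $\kappa(\cdot,y)$ has mass $1$ and mean $y/2$, integrating \eqref{eq:eigen} against $1$ and $x$ gives
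\begin{equation}\label{eq:moment}
\int H\ud x=\lambda_0,\qquad c\int gN\ud x=\lambda_0\int xN\ud x .
\end{equation}

\section{The inverse problem and its regularization}\label{sec:inverse}

\subsection{The method and its error estimate}

With $\cL:=I-K$, Equation \eqref{eq:eigen} reads
\begin{equation}\label{eq:exact}
\cL H=-c\,(gN)'-\lambda_0N .
\end{equation}
As in \cite{DT}, a \emph{measurement of level $\eps$} consists of a number $\lambda_\eps>0$ and a function $N_\eps\in L^1\cap L^\infty(\R_+)$ vanishing near $0$, such that
\begin{equation}\label{eq:noise}
|\lambda_\eps-\lambda_0|\le\eps\lambda_0,\qquad |N_\eps-N|_j\le\eps|N|_j\quad(j=1,2,3).
\end{equation}
For $k\in\R$ and $0<\alpha<1$, set
\[
Au:=x^{-k}(x^{k+1}u)'=(xu)'+ku,\qquad \cL_\alpha:=\alpha A+\cL .
\]
The estimators $c_\eps$ and $B_{\eps,\alpha}$ are defined by
\begin{equation}\label{eq:qr}
c_\eps:=\lambda_\eps\frac{\int xN_\eps\ud x}{\int gN_\eps\ud x},\qquad
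\cL_\alpha H_\eps=-c_\eps(gN_\eps)'-\lambda_\eps N_\eps,\qquad
B_{\eps,\alpha}:=\one_{\{N_\eps\ne0\}}\frac{H_\eps}{N_\eps}.
\end{equation}
The noise must be small for $c_\eps$ to be defined, since $N_\eps=0$ is a measurement of level $1$. We make this explicit by taking
\[
\eps\le\eps_0:=\frac{1}{2|N|_1}\int gN\ud x\le\frac12 .
\]
Finally, put
\[
\sigma:=k-\frac{p-1}2,\qquad \beta:=1-\theta+\alpha\sigma,\qquad
E:=\|AH\|,\qquad M:=1+\Big\|\frac{B+g/x}{\omega}\Big\|_{L^\infty},
\]
where $E$ and $M$ are allowed to be infinite.

\begin{theor}\label{th:main}
Let $(\lambda_\eps,N_\eps)$ be a measurement of level $0<\eps\le\eps_0$. Then
\begin{equation}\label{est:c}
|c_\eps-c|\le C\eps .
\end{equation}
If $\beta>0$, Problem \eqref{eq:qr} has a unique solution $H_\eps\in X$, and
\begin{equation}\label{est:B}
\|B_{\eps,\alpha}-B\|_{L^2(x^pN_\eps^2\ud x)}\le\frac1\beta\Big(E\,\alpha+CM\,\frac\eps\alpha\Big).
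\end{equation}
The constant $C$ depends only on $p$, $k$, $\lambda_0$, $\|gN\|_{L^1}$ and the norms $|N|_j$.
\end{theor}

\begin{Rmq}[Comparison with \cite{DT}]\label{rk:compare}
If $\sigma>\theta-1$, in particular if $k\ge(p-1)/2$, then $\beta$ has a positive lower bound on the whole range $0<\alpha<1$. For every other $k$ we have $\beta=|\sigma|(\alpha_*-\alpha)$ with $\alpha_*:=(1-\theta)/|\sigma|$, so the same is true on any interval $(0,\alpha_1)$ with $\alpha_1<\alpha_*$. On these ranges, \eqref{est:B} is the bound $C(\alpha+\eps/\alpha)$ of \cite[Theorem 2.2]{DT}.

The statement there does not mention $\alpha_*$. In place of $E$ and $M$, its constant involves the norms of $BN$ in $H^1((1+x^{p+1})\ud x)$ and of $N$ in $H^1((1+x^p)\ud x)$. Read literally, it is false. We prove in Section \ref{sec:sharp} that no bound $C(\alpha+\eps/\alpha)$ holds when $E$ or $M$ is infinite, and that the threshold $\alpha_*$ is exact for all self-similar kernels.
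\end{Rmq}

\subsection{Proof of the error estimate}

Everything follows from one linear estimate.

\begin{prop}\label{prop:lin}
Let $\beta>0$, $f\in X$ and $h/x\in X$. The equation $\cL_\alpha u=f+h'$ has a unique solution $u\in X$, and
\begin{equation}\label{est:lin}
\beta\|u\|\le\|f\|+\frac{2+|k|+|\sigma|}{\alpha}\,\Big\|\frac hx\Big\| .
\end{equation}
\end{prop}

\begin{proof}
The norm of $K$ on $X$ is at most $\theta$. Indeed, the Cauchy--Schwarz inequality for the measure $\ud\kappa=\kappa(x,y)\ud x\ud y$ gives
\[
|\langle Ku,v\rangle_X|\le2\Big(\iint v(x)^2x^p\Big(\frac xy\Big)^{r}\ud\kappa\Big)^{1/2}
\Big(\iint u(y)^2y^p\Big(\frac xy\Big)^{p-r}\ud\kappa\Big)^{1/2}\le\theta\|u\|\,\|v\| .
\]

Suppose first that $h=0$. The isometry $u\mapsto e^{(p+1)t/2}u(e^t)$ of $X$ onto $L^2(\R,\mathrm{d}t)$ turns $A$ into $\partial_t+\sigma$. So $I+\alpha A$ becomes the Fourier multiplier $1+\alpha\sigma+i\alpha\xi$, whose real part is $\theta+\beta$. It therefore has an inverse $R$ on $X$, of norm at most $1/(\theta+\beta)$. For $u\in X$, the equation $\cL_\alpha u=f$ is equivalent to $u=R(Ku+f)$. The right-hand side is a contraction in $u$, and its fixed point satisfies $(\theta+\beta)\|u\|\le\theta\|u\|+\|f\|$. Hence $\beta\|u\|\le\|f\|$.

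In general, put $w:=h/(\alpha x)\in X$. Since $\alpha Aw=h'+\alpha kw$, the equation is equivalent to
\begin{equation}\label{eq:shift}
\cL_\alpha(u-w)=f-(\cL+\alpha k)w .
\end{equation}
The right-hand side is in $X$. The first case gives existence, uniqueness and
\[
\beta\|u\|\le\beta\|w\|+\|f\|+(1+\theta+|k|)\|w\| .
\]
As $\beta\le1-\theta+|\sigma|$, this implies \eqref{est:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The choice of $\eps_0$ gives $\int gN_\eps\ge\frac12\int gN$. By \eqref{eq:moment},
\[
(c_\eps-c)\int gN_\eps\ud x=(\lambda_\eps-\lambda_0)\int xN\ud x+\int(\lambda_\eps x-cg)(N_\eps-N)\ud x .
\]
The right-hand side is at most $(3\lambda_0+c)\,\eps|N|_1$ in absolute value, and $c\le\lambda_0/(2\eps_0)$. This proves \eqref{est:c}. Together with \eqref{eq:noise}, it yields
\begin{equation}\label{est:data}
\|\omega(N_\eps-N)\|+\|\omega(\lambda_\eps N_\eps-\lambda_0N)\|+\|\omega(c_\eps N_\eps-cN)\|\le C\eps .
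\end{equation}

Since $gN_\eps\in X$ vanishes near $0$, we have $gN_\eps/x\in X$. So $H_\eps$ exists and is unique by Proposition \ref{prop:lin}. To prove \eqref{est:B} we may assume that $E$ and $M$ are finite, and then $0\le H\le M\omega N\in X$. Subtracting \eqref{eq:exact} from \eqref{eq:qr}, we find
\[
\cL_\alpha(H_\eps-H)=-\alpha AH-(\lambda_\eps N_\eps-\lambda_0N)-\big(g\,(c_\eps N_\eps-cN)\big)' .
\]
As $g/x\le M\omega$, Estimates \eqref{est:lin} and \eqref{est:data} give
\begin{equation}\label{est:H}
\beta\|H_\eps-H\|\le E\alpha+CM\frac\eps\alpha .
\end{equation}
As $B\le M\omega$, we also have
\[
\|B_{\eps,\alpha}-B\|_{L^2(x^pN_\eps^2\ud x)}\le\|H_\eps-BN_\eps\|\le\|H_\eps-H\|+CM\eps .
\]
Since $\alpha<1$ and $\beta\le1+|\sigma|$, Estimate \eqref{est:B} follows.
\end{proof}

\begin{Rmq}[The boundary condition]\label{rk:bc}
In \cite{DT}, Problem \eqref{eq:qr} is understood in distributions with the weight $x^p$ and carries the condition $H_\eps(0)=0$. We obtained uniqueness in $X$ without this condition, so the theorem applies however it is interpreted. Its weighted form $x^{(p+1)/2}H_\eps(x)\to0$ holds automatically. Indeed $w$ vanishes near $0$, and by \eqref{eq:shift} the isometry sends $H_\eps-w$ into $H^1(\R)$.
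\end{Rmq}

\begin{Rmq}[Two extensions]
If $H\in X$, the proof of \eqref{est:H} uses only the bound $g/x\le M\omega$. Such a bound holds whenever $g$ is bounded on $(0,1)$, because $p>2$. In that case the product $BN$ is recovered with no further condition on the size of $B$.

The sign of $\alpha$ plays no role either. If $-1<\alpha<0$ and $\beta>0$, the same proof gives \eqref{est:B} with $E|\alpha|+CM\eps/|\alpha|$ in the parentheses. This is the sign used for the computations in \cite[Section 3.3]{DT}.
\end{Rmq}

\section{Necessity of the corrections}\label{sec:sharp}

Fix $k$, and fix $\alpha_1\in(0,1]$ such that $\beta>0$ for $0<\alpha<\alpha_1$. As above, $H_\eps$ is the unique solution of \eqref{eq:qr} in $X$. We say that \emph{the rate holds on $(0,\alpha_1)$} if there are $C_0<\infty$ and $\eps_1\in(0,\eps_0]$ such that
\begin{equation}\label{eq:rate}
\|B_{\eps,\alpha}-B\|_{L^2(x^pN_\eps^2\ud x)}=\big\|\one_{\{N_\eps\ne0\}}(H_\eps-BN_\eps)\big\|\le C_0\Big(\alpha+\frac\eps\alpha\Big)
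\end{equation}
for all $0<\alpha<\alpha_1$ and all measurements of level $\eps\le\eps_1$. Here $C_0$ may depend in any way on $k$, $p$ and the coefficients of the equation.

\subsection{The quantities $E$ and $M$}

\begin{prop}\label{prop:nec}
If the rate holds on $(0,\alpha_1)$, then $M<\infty$ and $E<\infty$.
\end{prop}

\begin{proof}
Let $J_n=[1/n,n]$ and $N^n=(N+\eta_n)\one_{J_n}$. If $\eta_n>0$ tends to zero fast enough, then $(\lambda_0,N^n)$ is a measurement of level $\eps_n\to0$.

\emph{Finiteness of $M$.} Fix $\alpha<\alpha_1$, and fix $\eps\le\eps_1$ so small that \eqref{est:c} forces $c_\eps\ge c/2$. Let $\delta=\frac\eps2\min(|N|_2,|N|_3)$. Suppose that $B+g/x\ge\mu\omega$ on a set $S_0$ of positive measure, with $\mu>0$. Shrinking $S_0$, we may assume that $S_0\subset J_n$ for some $n$ with $\eps_n\le\eps/2$. For $S\subset S_0$ of positive measure, put
\[
\varphi=\delta\,\frac{\one_S}{\|\omega\one_S\|},\qquad N_\eps=N^n+\varphi,\qquad\lambda_\eps=\lambda_0 .
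\]
Then $\|\omega\varphi\|=\delta$ and $|\varphi|_1=O(|S|^{1/2})$, so this is a measurement of level $\eps$ when $|S|$ is small.

Let $v=H_\eps+c_\eps gN_\eps/(\alpha x)$. By \eqref{eq:shift}, $\cL_\alpha v$ is bounded in $X$ independently of $S$. Hence so are $v$ and $\alpha Av=\cL_\alpha v-\cL v$. Thus $v$ is bounded in $H^1(J_n)\subset L^\infty(J_n)$, and $\|v\one_S\|\to0$ as $|S|\to0$. On $S$ we have $N_\eps\ge\varphi>0$ and
\[
BN_\eps-H_\eps+v=\Big(B+\frac{c_\eps g}{\alpha x}\Big)N_\eps\ge\min(1,c/2)\,\mu\,\omega\varphi .
\]
Take norms on $S$, use \eqref{eq:rate}, and let $|S|\to0$. We obtain $\min(1,c/2)\,\mu\delta\le C_0(\alpha+\eps/\alpha)$. This bounds $\mu$, so $M<\infty$.

\emph{Finiteness of $E$.} We use a saturation argument, of a kind that is classical for other regularization methods \cite{EHN,Pl}. Since $M<\infty$, we have $H\in X$ and $BN^n\to H$ in $X$. Let $H_\alpha\in X$ solve $\cL_\alpha H_\alpha=\cL H$. By \eqref{eq:exact}, \eqref{est:lin} and \eqref{est:data}, the solutions of \eqref{eq:qr} with data $(\lambda_0,N^n)$ converge to $H_\alpha$ in $X$. As $N^n>0$ on $J_n$, passing to the limit in \eqref{eq:rate} gives
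\begin{equation}\label{eq:bias}
\|H_\alpha-H\|\le C_0\,\alpha\qquad(0<\alpha<\alpha_1).
\end{equation}
Therefore $AH_\alpha=\cL(H-H_\alpha)/\alpha$ has norm at most $2C_0$. It converges to $AH$ in distributions as $\alpha\to0$, so $E\le2C_0$.
\end{proof}

\subsection{The range of $\alpha$}

Let $\kappa(x,y)=y^{-1}\kappa_0(x/y)$ be self-similar, and let $I_s=\int_0^1z^s\kappa_0(z)\ud z$. Then $C_rD_{p-r}=I_{r-1}I_{p-r}$. By the Cauchy--Schwarz inequality this product is smallest for $r=(p+1)/2$. We make this choice, so that $\theta=2I_{(p-1)/2}$.

\begin{prop}\label{prop:alpha}
If $\kappa$ is self-similar and $\sigma\le\theta-1$, the rate does not hold on $(0,\alpha_*)$.
\end{prop}

\begin{proof}
Suppose that it does, so that \eqref{eq:bias} holds with $\alpha_1=\alpha_*$. Let $\hat u(\xi)=\int_0^\infty x^{(p-1)/2-i\xi}u(x)\ud x$ denote the Fourier transform used in the proof of Proposition \ref{prop:lin}. It turns $K$ into multiplication by
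\[
m(\xi)=2\int_0^1z^{(p-1)/2-i\xi}\kappa_0(z)\ud z,
\]
which is a Lipschitz function with $m(0)=\theta$. Hence
\[
\hat H_\alpha(\xi)=\frac{(1-m(\xi))\,\hat H(\xi)}{1+\alpha\sigma+i\alpha\xi-m(\xi)} .
\]
The numerator is continuous and nonzero at $\xi=0$, because $x^{(p-1)/2}H$ is integrable, nonnegative, and not identically zero by \eqref{eq:moment}. As $\alpha\uparrow\alpha_*$, the denominator tends to $m(0)-m(\xi)+i\alpha_*\xi=O(|\xi|)$. Fatou's lemma and Plancherel's theorem give $\|H_\alpha\|\to\infty$, which contradicts \eqref{eq:bias}.
\end{proof}

\subsection*{Discussion}

Each of the three obstructions occurs under the hypotheses of \cite[Theorem 2.2]{DT}, with all the norms listed there finite. Take $\kappa(x,y)=y^{-1}\one_{\{x<y\}}$, $g(x)=x$, $c=1$ and $p=4$, so that $\gamma=1$ and $\theta=4/5$. For the rates below, substitution in \eqref{eq:eigen} shows that
\[
\lambda_0=1,\qquad N(x)=N(0)\exp\Big(-\int_0^x\frac{B(y)}y\ud y\Big).
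\]
For powers of $x$, these solutions are listed in \cite{DG}.
\begin{itemize}
\item If $B=x^2$, then $N$ is a Gaussian and $M=\infty$.
\item Let $B=x(2+\sin\psi)$, where $\psi'=e^{2x}(1+x)^{-9/2}$. Integration by parts shows that $\int^\infty\sin\psi\ud x$ and $\int^\infty x^{-1}\cos2\psi\ud x$ converge. So $N$ is comparable to $e^{-2x}$, and at infinity $H'=\rho\cos\psi+O(xe^{-2x})$ with $\rho=x\psi'N$ comparable to $x^{-7/2}$. It follows that $\int(1+x^5)|H'|^2\ud x<\infty$ while $\int x^6|H'|^2\ud x=\infty$. Thus $E=\infty$.
\item If $B=x$ and $k=0$, then $N=e^{-x}$ and both $E$ and $M$ are finite. By Proposition \ref{prop:alpha}, no constant works up to $\alpha_*=2/15$.
\end{itemize}

\section{Conclusion}

For a general kernel, the error estimate of the quasi-reversibility method follows from the bound $\|K\|\le\theta$ and the change of unknown \eqref{eq:shift}. Theorem \ref{th:main} and Proposition \ref{prop:nec} also give its exact scope. Under the hypotheses of \cite{DT}, and for every $k$, the bound $C(\alpha+\eps/\alpha)$ holds for all small $\alpha$ and $\eps$ if and only if $E$ and $M$ are finite.

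\end{document}
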